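\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Periodic orbits determine the dark matter halo around a static black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we show that the periodic orbits around a static, spherically symmetric black hole (BH) determine its dark matter (DM) halo, with no profile assumed. The data are tables of the energies and angular momenta of the orbits labeled by $(z,w,v)$, each taken along a line in the $(E^2,L^2)$ plane through a common orbit. We first prove that four such tables fix both functions of an arbitrary smooth metric at every radius that all four reach, and that three tables can fail. We then turn to Schwarzschild-like metrics. Here the two customary tables, at fixed $L$ and at fixed $E$, are enough if the common orbit obeys one explicit inequality, whereas infinitely many halos share the table at fixed $L$. Finally, we verify the inequality for every bound Schwarzschild orbit and for the King halos tabulated by Sharipov et al. Their two tables, continued to all labels, therefore separate the King halo from every other smooth density profile on the region covered.
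\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detections and horizon-scale images have made the strong field of black holes (BHs) accessible to observation~\cite{LIGO,EHT}. Astrophysical BHs are not isolated, and those in galactic centers are expected to lie inside dark matter (DM) halos. It is therefore important to know how much of the halo is recorded in the motion of nearby bodies.

Periodic orbits are a standard tool for this question. Levin and Perez-Giz~\cite{Levin} labeled them by zoom, whirl and vertex numbers $(z,w,v)$. Sharipov, Xamidov, Wu, Shaymatov and Zhu~\cite{Source} applied this scheme to a Schwarzschild-like BH in a King halo~\cite{King}. They tabulated the energies of eight labels at fixed angular momentum, and their angular momenta at fixed energy. The entries shift with the halo density, and so distinguish this spacetime from the Schwarzschild one. Similar calculations have since been made for Dehnen halos~\cite{Tan,Shokirov}.

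These comparisons assume both a density profile and a form of the metric. The Schwarzschild-like form imposes a radial pressure $P_r=-\rho$~\cite{Bolokhov}, whereas an Einstein cluster has $P_r=0$~\cite{Cardoso}. To first order in the halo mass, the shift of the innermost stable circular orbit (ISCO) depends on this choice~\cite{Deng}, and different halos can give the same circular orbits~\cite{Bravo}. A shifted table thus signals a departure from vacuum, but it is not evident that it identifies the matter responsible.

The corresponding inverse problem has classical roots. The period of a one-dimensional oscillation fixes the width of the potential well, and leaves the well free to be sheared~\cite{LL}. This Abel inversion has been applied to the apsidal angle in work on Bertrand's theorem and on isochrone potentials~\cite{Grandati,Saa}. The same freedom appears in the length spectrum of spheres of revolution~\cite{AM}. Removing it with further families of orbits resembles Hammer's X-ray problem, in which a convex body is recovered from chord lengths in four suitable directions~\cite{GM}, or from two point sources~\cite{Falconer,Gardner}. We borrow from the latter work the idea of following chords alternately toward a common chord. Related iterations are used for unknown measures on a known curve~\cite{JK}. These theorems do not apply here, because our curve and the measure on it are both unknown.

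In this work, we determine how many tables of periodic orbits through a common orbit are needed to fix the spacetime. The answer is four for general metrics. It is two for Schwarzschild-like metrics, under an explicit condition that the King halos tabulated in Ref.~\cite{Source} satisfy. The results are exact in the halo mass. To our knowledge, they are the first of this kind that use only labels, energies and angular momenta.

The paper is arranged as follows. Section~\ref{S2} defines the tables and extracts their content. Section~\ref{S3} treats an arbitrary static halo, and Sec.~\ref{S4} the Schwarzschild-like case. Section~\ref{S5} applies the results to the King halo and its accretion disk. We conclude in Sec.~\ref{S6}.

\section{Spacetime metric and timelike geodesics}\label{S2}

We consider the metric
\begin{equation}
ds^2=-A\,dt^2+B\,dr^2+r^2d\Omega^2 ,
\end{equation}
with $A$ and $B$ positive and $C^\infty$ outside the horizon. We call it Schwarzschild-like if $A=1/B=f=1-2m(r)/r$. The density is then given by $dm/dr=4\pi r^2\rho$. The King halo of Ref.~\cite{Source} (see also Ref.~\cite{Senjaya}) has
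\begin{equation}\label{king}
m=M+K\Big(\operatorname{arcsinh}\frac r{r_s}-\frac{r}{\sqrt{r^2+r_s^2}}\Big),
\end{equation}
where $K=4\pi\rho_sr_s^3$. We regard the metric functions as functions of $u=1/r$, and a prime denotes the derivative with respect to the argument.

A timelike geodesic with energy $E$ and angular momentum $L>0$ obeys
\begin{equation}\label{orbit}
L^2AB\Big(\frac{du}{d\phi}\Big)^2=E^2-V_L,\quad V_L=A(1+L^2u^2).
\end{equation}
A bound orbit oscillates between two simple zeros of $E^2-V_L$, and its rotation number $q$ is given by
\begin{equation}\label{q}
1+q=\frac L\pi\int\frac{\sqrt{AB}\,du}{\sqrt{E^2-V_L}} .
\end{equation}
It is periodic when $q=w+v/z$ is rational.

\subsection{Tables of periodic orbits}

Fix a bound orbit $\gamma_0$ with constants $(E_0,L_0)$ and turning points $u_-<u_+$. Put
\begin{equation}
a=E_0^2-V_{L_0},\qquad k=Au^2 .
\end{equation}
For $\lambda,\mu\ge0$, not both zero, consider the line
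\begin{equation}
E^2=E_0^2-\lambda\xi,\qquad L^2=L_0^2+\mu\xi .
\end{equation}
Along it,
\begin{equation}\label{c}
E^2-V_L=\ell\,(c-\xi),\quad \ell=\lambda+\mu k,\quad c=a/\ell .
\end{equation}
We continue $\gamma_0$ along the line to a maximal continuous family of bound orbits. The family is \emph{regular} if $c$ has only one critical point in $(u_-,u_+)$, a nondegenerate maximum. This means that the orbits shrink to a stable circular orbit as $\xi$ increases.

The \emph{table} of a regular family consists of its interval of $\xi$ and the list of all pairs $(\xi,q)$ with $q$ rational. We assume that the list is not empty. The \emph{sweep} of the table is the open interval of radii visited by the family. As in Ref.~\cite{Source}, Table~I is the one at fixed $L$, with $(\lambda,\mu)=(1,0)$. Table~II is the one at fixed $E$, with $(\lambda,\mu)=(0,1)$.

A second metric $\tilde g$ \emph{shares} some tables with $g$ if it has a bound orbit $\tilde\gamma_0$ with constants $(E_0,L_0)$ whose families along the same lines are regular and give the same tables. The radii of $\tilde\gamma_0$ are not assumed to equal those of $\gamma_0$. Tildes always refer to $\tilde g$.

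\subsection{Information contained in one table}

On $[u_-,u_+]$ we use the azimuth $\phi\in[0,\Phi]$ of $\gamma_0$ as a coordinate, starting from the apoapsis $u_-$. On either side of each turning point we also use the distance $\theta\ge0$ from that point, defined by
\begin{equation}\label{theta}
d\theta=L_0\sqrt{AB/|a|}\;|du| .
\end{equation}
This gives two \emph{inner arms}, on which $\theta=\phi$ or $\Phi-\phi$, and two \emph{outer arms}, on which $a<0$.

Put $h=\sqrt{|c|}$. For either pair of arms, let $\theta^\pm(y)$ be the distance from $u_\pm$ at which $h$ first reaches $y$, and define
\begin{equation}\label{star}
\Theta(y)=\theta^-(y)+\theta^+(y).
\end{equation}
For the inner pair, $\Theta(y)$ is the length of the set $\{\phi:h<y\}$, that is, the distribution function of $h$.

\begin{lemma}\label{abel}
Metrics that share a table have the same $\Phi$, and the same function $\Theta$ for each pair of arms.
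\end{lemma}

\begin{proof}
The functions $q(\xi)$ and $\tilde q(\xi)$ are continuous. On a component of the open set where they differ, neither takes a rational value, so both are constant. They then differ at any endpoint of the component as well, so the component is the whole interval. This is impossible for a nonempty list. Hence $q=\tilde q$, and $\Phi=\pi[1+q(0)]$ is the same.

For $\xi>0$, Eqs.~\eqref{q} and \eqref{c} give
\begin{equation}\label{abel1}
\frac{\pi L_0(1+q)}{L}=\int_{h^2>\xi}\frac{h\,d\phi}{\sqrt{h^2-\xi}} .
\end{equation}
Multiply by $(\xi-y^2)^{-1/2}$ and integrate over $\xi>y^2$. The right side becomes $\pi\int_{h>y}h\,d\phi$, which determines the inner $\Theta$. For $\xi<0$, the right side of Eq.~\eqref{abel1} is replaced by
\begin{equation}\label{abel2}
\int_0^\Phi\frac{h\,d\phi}{\sqrt{h^2+|\xi|}}+\int_0^{\sqrt{|\xi|}}\frac{y\,d\Theta_{\rm out}(y)}{\sqrt{|\xi|-y^2}} .
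\end{equation}
The first term is now known, and Abel inversion of the second gives $\Theta_{\rm out}$.
\end{proof}

Conversely, suppose that two metrics agree outside $(u_-,u_+)$ and that their families along a line are regular, with the same distribution of $h$. Then Eqs.~\eqref{abel1} and \eqref{abel2} show that they share the table.

The functions $a(\theta)$ and $k(\theta)$ determine the metric through
\begin{equation}\label{recover}
A=E_0^2-a-L_0^2k,\quad u^2=\frac kA,\quad AB=\frac{|a|}{L_0^2(du/d\theta)^2}.
\end{equation}
Since $h^{-2}=(\lambda+\mu k)/|a|$, the functions $h(\theta)$ of any two distinct lines determine $a$ and $k$. The difficulty is that a table gives only the sum \eqref{star}, and not $h$ itself.

\section{Periodic orbits around a BH surrounded by an arbitrary static halo}\label{S3}

We now show that four sums \eqref{star} can be disentangled. No field equation or energy condition is used.

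\begin{theorem}\label{four}
If $\tilde g$ shares with $g$ the tables of four distinct lines through $\gamma_0$, then $\tilde A=A$ and $\tilde B=B$ on the intersection $I$ of the four sweeps. The statement is false for three lines.
\end{theorem}

The interval $I$ contains the whole radial range of $\gamma_0$. The Einstein equations then fix the density and both pressures on $I$.

We choose a unit of length and normalize $\lambda_j+\mu_j=1$, with $0\le\mu_1<\dots<\mu_4\le1$. The proof starts at the turning points and spreads from there.

\subsection{Taylor series at the turning points}\label{taylor}

Near $u_\pm$ the signed quantity $a$ is a smooth coordinate. Let $k_\pm(a)$ denote $k$ there, and put
\begin{equation}
\nu_\pm(a)=2L_0\sqrt{AB}\,|du/da|,\qquad \zeta=\sqrt{|a|}.
\end{equation}
Then $d\theta=\nu_\pm d\zeta$ on all four arms. Where no argument is shown, $k_\pm$ and $\nu_\pm$ are evaluated at $a=0$, and $\ell_\pm=1-\mu+\mu k_\pm$. Since $k_\pm=E_0^2/(L_0^2+u_\pm^{-2})$, we have $k_-<k_+$.

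On the inner arms $\zeta=y\sqrt\ell$ at level $y$, so
\begin{equation}\label{lead}
\Theta'(0)=\nu_-\ell_-^{1/2}+\nu_+\ell_+^{1/2}.
\end{equation}
For distinct $k_1,\dots,k_n>0$ and noninteger $b$, a nontrivial combination of the functions $\ell_i^{\,b}=(1-\mu+\mu k_i)^b$ has at most $n-1$ zeros in $0\le\mu\le1$. This follows by induction from Rolle's theorem and the identity
\begin{equation}
\frac{d}{d\mu}\Big(\frac{\ell_i}{\ell_n}\Big)^b=b\,(k_i-k_n)\,\ell_i^{\,b-1}\ell_n^{-b-1}.
\end{equation}
The difference of Eq.~\eqref{lead} for the two metrics has at most four such terms, and it vanishes at four values of $\mu$. It is therefore trivial, so $\tilde k_\pm=k_\pm$ and $\tilde\nu_\pm=\nu_\pm$.

Suppose next that the Taylor series agree below order $n\ge1$, so that
\begin{equation}
\begin{split}
\tilde\nu_\pm(a)-\nu_\pm(a)&=\alpha_\pm a^n+O(a^{n+1}),\\
\tilde k_\pm(a)-k_\pm(a)&=\beta_\pm a^n+O(a^{n+1}).
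\end{split}
\end{equation}
At fixed $y$, the value of $\zeta$ changes at leading order by $\frac12\mu\beta_\pm\ell_\pm^{\,n-1/2}y^{2n+1}$. The coefficient of $y^{2n+1}$ in $\tilde\Theta-\Theta=0$ is thus
\begin{equation}\label{order}
\sum_\pm\Big(\frac{\alpha_\pm\ell_\pm}{2n+1}+\frac{\mu\nu_\pm\beta_\pm}{2}\Big)\ell_\pm^{\,n-1/2}=0 .
\end{equation}
Put $x=\ell_+/\ell_-$, which increases strictly with $\mu$, and note that $\mu/\ell_-=(x-1)/(k_+-k_-)$. After division by $\ell_-^{\,n+1/2}$, Eq.~\eqref{order} is a combination of $1$, $x$, $x^{n-1/2}$ and $x^{n+1/2}$ with four positive zeros. By Descartes' rule of signs, all four coefficients vanish. Those of $x$ and $x^{n-1/2}$ give $\beta_\pm=0$, and the other two give $\alpha_\pm=0$.

All Taylor coefficients therefore agree. Hence $\tilde h_j-h_j$ vanishes to infinite order at $\theta=0$ on each of the four arms.

\subsection{Agreement near the turning points}\label{flat}

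Take either pair of arms. Let $\mathcal E_\pm(\theta)$ be the supremum of $\max_j|\tilde h_j-h_j|$ over the initial length $\theta$ of the arm at $u_\pm$. We need two estimates for small $\theta$.

First, Lemma~\ref{abel} gives $\tilde\theta_j^+-\theta_j^+=-(\tilde\theta_j^--\theta_j^-)$, and the slopes of $\tilde h_j$ lie between positive constants. By the mean value theorem, the values of $|\tilde h_j-h_j|$ at the partner points $\theta_j^+(y)$ and $\theta_j^-(y)$ are within a constant factor of each other.

Second, each $h_j$ is a smooth function, homogeneous of degree one, of any two of the four. The ratio of those two tends to the same positive limit for both metrics. Hence the errors in any two of the $h_j$ bound all the errors at the same point, up to a constant.

As $y\to0$,
\begin{equation}
\theta_j^+/\theta_j^-\to\omega_j=(\nu_+/\nu_-)\sqrt{x_j},
\end{equation}
with $\omega_1<\dots<\omega_4$. Choose $\omega_2<\omega'<\omega''<\omega_3$. Using lines 3 and 4 on the arm at $u_+$, and lines 1 and 2 on the arm at $u_-$, we obtain
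\begin{equation}\label{contract}
\mathcal E_+(\theta)\le C\mathcal E_-(\theta/\omega''),\quad
\mathcal E_-(\theta)\le C\mathcal E_+(\omega'\theta).
\end{equation}
Thus $\mathcal E_+(\theta)\le C^{2n}\mathcal E_+[(\omega'/\omega'')^n\theta]$ for every $n$. Since $\mathcal E_+$ vanishes to infinite order, the right side tends to zero. Both errors vanish for small $\theta$, and the metrics agree near $u_\pm$.

\subsection{Continuation to the whole region}\label{peel}

Suppose that all $h_j$ agree on maximal intervals $[0,\phi_1]$ and $[\phi_2,\Phi]$, with $\phi_1<\phi_2$. If $h_j(\phi_1)<h_j(\phi_2)$, then $\phi_1$ precedes the maximum of $h_j$ for both metrics. For $y$ slightly above $h_j(\phi_1)$, the descending point at level $y$ lies in $(\phi_2,\Phi)$, where the metrics agree. Equation~\eqref{star} then gives $\tilde h_j=h_j$ slightly beyond $\phi_1$. If the inequality is reversed, the same holds slightly before $\phi_2$.

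The equality $h_j(\phi_1)=h_j(\phi_2)$ can hold for at most one $j$. Otherwise $a$ and $k$, and hence $u$, would be equal at $\phi_1$ and $\phi_2$. Of the remaining three or more lines, two act at the same end. Two functions $h_j$ determine the metric, which contradicts maximality. The metrics therefore agree on $[u_-,u_+]$.

For the outer arms, let $J$ be the largest interval of agreement that contains $[u_-,u_+]$. Suppose that one endpoint $P$ of $J$ lies in $I$, and call the other $P'$. For each $j$ there are two cases.
\begin{itemize}
\item The opposite arm attains values $h_j>h_j(P)$ within both $J$ and the $j$th sweep. Then Eq.~\eqref{star} gives $\tilde h_j=h_j$ slightly beyond $P$.
\item Otherwise $P'$ lies in that sweep and $h_j(P')\le h_j(P)$. If the inequality is strict, Eq.~\eqref{star} gives $\tilde h_j=h_j$ slightly beyond $P'$.
\end{itemize}
Equality again holds for at most one $j$, and the same count contradicts maximality. Hence $J\supset I$, which proves the first part of Theorem~\ref{four}.

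\subsection{Different spacetimes with the same three tables}

Choose $k_*>0$ with $3L_0^2k_*<E_0^2$. Take Tables~I and II and the line $(\lambda,\mu)=(k_*,1)$. Up to constant factors, their functions $h^{-2}$ are
\begin{equation}
W_1=k_*/a,\qquad W_2=k/a,\qquad W_3=W_1+W_2 .
\end{equation}
Fix $\Phi$ with $\Phi/\pi$ rational, put $\psi=\pi\phi/\Phi$, and define a base metric by Eq.~\eqref{recover} with
\begin{equation}
W_1=\frac{2+\cos\psi}{\epsilon\sin^2\psi},\qquad W_2=\frac{2-\cos\psi}{\epsilon\sin^2\psi}.
\end{equation}
Here $k$ increases from $k_*/3$ to $3k_*$. For small $\epsilon>0$, we have $A>0$, and $u$ is a smooth function of $\cos\psi$ with nonzero derivative. Thus $A$ and $B$ are smooth and positive on $[u_-,u_+]$, and we extend them to any asymptotically flat BH exterior. Each $W_j$ is a positive combination of $1/(1\pm\cos\psi)$, so all three families are regular.

Now displace both solutions $\phi$ of $W_1=y$ by the same amount $S(y)$. Here $S\not\equiv0$ is small, smooth and compactly supported above $\min W_1$. The resulting function $\hat W_1$ has the same distribution as $W_1$. Define two metrics by the pairs
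\begin{equation}
\big(\hat W_1(\phi),\,W_2(\phi)\big),\qquad\big(W_2(\Phi-\phi),\,\hat W_1(\Phi-\phi)\big).
\end{equation}
Since $W_2(\Phi-\phi)=W_1(\phi)$, both are small perturbations of the base metric, supported inside $(u_-,u_+)$. Their families are therefore still regular, and they differ because $\hat W_1\ne W_1$. All four entries have the same distribution, and the two sums are mirror images of each other. The two metrics thus share all three tables, which completes the proof of Theorem~\ref{four}.

The same displacement of $W_1$ at fixed $W_2$ can be applied to any metric with regular Tables~I and II. These two tables therefore never determine a general metric.

\section{Periodic orbits around the Schwarzschild-like BH}\label{S4}

We now restrict both metrics to the Schwarzschild-like form, with arbitrary smooth density. Define
\begin{equation}
\delta=\frac{a}{E_0^2-a},\qquad T=3L_0+\frac{2a}{E_0^2(u-u_-)},
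\end{equation}
and consider the condition
\begin{equation}\label{C}
(1-2\delta)\,a'^2-2aa''>T\,a\max(a',0)
\end{equation}
on $(u_-,u_+)$. It is imposed on $g$ only.

\begin{theorem}\label{two}
Let $g$ and $\tilde g$ be Schwarzschild-like and share Tables~I and II through $\gamma_0$. Suppose that $\gamma_0$ satisfies Eq.~\eqref{C}, or that $\gamma_0$ and $\tilde\gamma_0$ have the same apoapsis. Then $\tilde f=f$, and hence $\tilde\rho=\rho$, on the intersection of the two sweeps. In contrast, Table~I alone is shared by an infinite-dimensional family of Schwarzschild-like metrics.
\end{theorem}

Put $p(u)=\sqrt{L_0^2+u^{-2}}$, so that $k=(E_0^2-a)/p^2$. The function $h$ of Table~I is $\zeta$, and we call that of Table~II $\eta$. Since $AB=1$,
\begin{equation}\label{ode}
L_0\Big|\frac{du}{d\theta}\Big|=\zeta=\frac{E_0\eta}{\sqrt{p^2\pm\eta^2}},
\end{equation}
with the upper sign on the inner arms and the lower sign on the outer arms.

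Inside the orbit, we represent a metric by the graph $\Gamma$ of $\zeta(u)$. Let $u_\pm(\zeta)$ be its two branches. Table~I fixes the width
\begin{equation}\label{width}
u_+(y)-u_-(y)=\frac1{L_0}\int_{\zeta>y}\zeta\,d\phi .
\end{equation}

\subsection{Halos with the same energy table}

Replace $u_\pm(\zeta)$ by $u_\pm(\zeta)+S(\zeta)$, where $S$ is small, smooth and compactly supported in $(0,\zeta_{\max})$. This is the classical shear~\cite{LL}. The new graph defines
\begin{equation}
\tilde f=\frac{E_0^2-\tilde\zeta^2}{1+L_0^2u^2}
\end{equation}
on $[u_-,u_+]$, and we keep $\tilde f=f$ elsewhere. The widths are unchanged, so Eq.~\eqref{q} gives the same $q$ at every energy. This proves the last claim of Theorem~\ref{two}.

A King halo has $\rho>0$ and $d\rho/dr<0$. Both inequalities survive if $S$ is small in $C^2$. The halos that imitate its Table~I can therefore be chosen to obey the weak energy condition.

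\subsection{Uniqueness for a given apoapsis}

If $\tilde u_-=u_-$, then Eq.~\eqref{width} gives $\tilde u_+=u_+$, so $\tilde k_\pm=k_\pm$. We repeat the three steps of Sec.~\ref{S3}, with one line now doing the work of two.

Equation~\eqref{lead} at $\mu=0$ and $\mu=1$ fixes $\nu_\pm$. We have $|du/da|=\nu_\pm(a)/2L_0$ and $k=(E_0^2-a)/p^2$. Agreement of $\nu_\pm(a)$ below order $n$ therefore implies agreement of $k_\pm(a)$ through order $n$, so $\beta_\pm=0$. Equation~\eqref{order} reduces to $\alpha_-+\alpha_+x^{n+1/2}=0$ at two values of $x$, which gives $\alpha_\pm=0$.

Next, apply Gronwall's inequality to Eq.~\eqref{ode}. On an initial segment of an arm, the supremum of the error in either $\zeta$ or $\eta$ bounds the error in $u$, and hence the error in the other function. Equation~\eqref{contract} follows, with Table~II used on the arm at $u_+$ and Table~I on the arm at $u_-$.

Finally, in Sec.~\ref{peel} at least one of the two lines gives a strict inequality. Agreement of its function $h$ extends the agreement of the metrics, by uniqueness for Eq.~\eqref{ode}. This proves Theorem~\ref{two} when the apoapses coincide.

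\subsection{Determination of the apoapsis}

It remains to show that Eq.~\eqref{C} forces $s=\tilde u_--u_-$ to vanish. Suppose that $s\neq0$. We regard
\begin{equation}
\eta(u,\zeta)=\frac{\zeta\,p(u)}{\sqrt{E_0^2-\zeta^2}}
\end{equation}
as a function on the plane. It increases with $\zeta$ and decreases with $u$.

Let $\Gamma_\sigma$ be $\Gamma$ translated by $\sigma>-u_-$ in the $u$ direction. Write $\eta_\sigma(\phi)$ for the values of $\eta$ along it, and $\Theta_\sigma$ for their distribution function. Table~II gives $\tilde\Theta=\Theta_0$.

\emph{Effect of a translation.} Put $U=u+\sigma$ and $N=U(1+L_0^2U^2)$, so that $\partial_\sigma\ln\eta_\sigma=-1/N$. Define
\begin{equation}
Q=N\frac{d\ln\eta_\sigma}{d\phi}=\frac{N(1+\delta)\zeta'-\zeta}{L_0}.
\end{equation}
Differentiation with respect to $u$ gives
\begin{multline}
\frac{4aL_0\zeta}{N(1+\delta)}\,Q'=2aa''-(1-2\delta)a'^2\\
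+2aa'\,\frac{3L_0^2U^2+a/E_0^2}{N}.
\end{multline}
The last fraction is positive. It is at most $T/2$, because $U>u-u_-$ and $L_0U/(1+L_0^2U^2)\le1/2$. By Eq.~\eqref{C}, $Q'<0$ for every $\sigma$.

Thus $Q$ falls from $+\infty$ to $-\infty$, and $\eta_\sigma$ has a single critical point, a nondegenerate maximum. Moreover,
\begin{equation}
\partial_\sigma\Theta_\sigma(y)=\sum_{\eta_\sigma(\phi)=y}\frac1{|Q(\phi)|}
\end{equation}
increases with $y$. Hence the density $\Theta_\sigma'(y)$ is nondecreasing in $\sigma$ as long as $y<\max\eta_\sigma$. At $y=0$ it increases strictly, since
\begin{equation}\label{zero}
\Theta_\sigma'(0)=E_0\sum_\pm\frac{\nu_\pm}{p(u_\pm+\sigma)} .
\end{equation}

\emph{Comparison of two graphs.} Let $(\Gamma^{(1)},\Gamma^{(2)})$ be $(\Gamma_s,\tilde\Gamma)$ if $s>0$, and $(\tilde\Gamma,\Gamma_s)$ if $s<0$. The two graphs have the same endpoints and widths. Their distributions of $\eta$ satisfy
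\begin{equation}\label{dens}
\Theta^{(1)\prime}(y)\ge\Theta^{(2)\prime}(y)
\end{equation}
below both maxima of $\eta$, with strict inequality at $y=0$. The displacement
\begin{equation}
S(\zeta)=u^{(2)}_\pm(\zeta)-u^{(1)}_\pm(\zeta)
\end{equation}
is the same on both branches. We claim that $S>0$ on $(0,\zeta_{\max}]$.

Table~I makes $\nu_-+\nu_+$ the same for both graphs. As $1/p$ is increasing, the strict inequality at $y=0$ and the form of Eq.~\eqref{zero} give $\nu^{(2)}_->\nu^{(1)}_-$. Since $u_-(\zeta)=u_-(0)+\nu_-\zeta^2/2L_0+\dots$, we have $S>0$ for small $\zeta$.

Suppose that $S$ has a first positive zero $\zeta_1$. Both graphs pass through $P=(u_P,\zeta_1)$, where $u_P=u^{(1)}_+(\zeta_1)$. On both, $\eta$ is strictly decreasing at $P$. Put $y_1=\eta(P)$. For $0<y\le y_1$, let $b^{(i)}_-<b^{(i)}_+$ be the values of $u$ at which $\eta=y$ on $\Gamma^{(i)}$. Then $b^{(1)}_+=b^{(2)}_+$ at $y=y_1$.

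We also have $b^{(2)}_->b^{(1)}_-$ for all these $y$. To see this, note that the point of $\Gamma^{(1)}$ over $b^{(1)}_-$ lies on the rising branch, to the left of $P$. Its height $\zeta$ is less than $\zeta_1$, because $y\le y_1$. The rising branch of $\Gamma^{(2)}$ reaches that height at $u^*=b^{(1)}_-+S(\zeta)>b^{(1)}_-$, where $\eta<y$. Since $u^*<u_P\le b^{(2)}_+$, this forces $u^*<b^{(2)}_-$.

Now define
\begin{equation}
D_\pm(y)=\int_{b^{(1)}_\pm}^{b^{(2)}_\pm}\sqrt{p^2+y^2}\,du,\quad R=D_+-D_- .
\end{equation}
We have shown that $D_->0$ on $(0,y_1]$, that $R(0)=0$, and that $R(y_1)<0$. By Eq.~\eqref{ode}, $\sqrt{p^2+\eta^2}\,du=(E_0/L_0)\,\eta\,d\phi$ along each graph. Therefore
\begin{multline}\label{Rprime}
R'=\frac{E_0y}{L_0}\big(\Theta^{(1)\prime}-\Theta^{(2)\prime}\big)\\
+y\Big(\int_{b^{(1)}_+}^{b^{(2)}_+}-\int_{b^{(1)}_-}^{b^{(2)}_-}\Big)\frac{du}{\sqrt{p^2+y^2}} .
\end{multline}
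The first term is nonnegative by Eq.~\eqref{dens}. In the second, use the variable $X=\int\sqrt{p^2+y^2}\,du$. The integrand becomes $W=1/(p^2+y^2)$, which increases with $X$ and is at most $L_0^{-2}$. The two integrals run from $X_\pm$ to $X_\pm+D_\pm$, with $X_+>X_-$. Since $D_->0$, their difference is at least
\begin{equation}
\int_{X_++D_-}^{X_++D_+}W\,dX\ge\frac{\min(R,0)}{L_0^2}.
\end{equation}
Hence $R'\ge y\min(R,0)/L_0^2$, and Gronwall's inequality gives $R\ge0$ on $[0,y_1]$. This contradicts $R(y_1)<0$ and proves the claim.

\emph{End of the proof.} If $s>0$, every point of $\tilde\Gamma$ lies strictly to the right of the corresponding point of $\Gamma$ at the same height. Then $\max\tilde\eta<\max\eta_0$. If $s<0$, it lies strictly to the left, and $\max\tilde\eta>\max\eta_0$. Both contradict $\tilde\Theta=\Theta_0$. Thus $s=0$, and Theorem~\ref{two} is proved.

\section{King DM halo and its thin accretion disk}\label{S5}

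In this section we check the hypotheses for the spacetime of Ref.~\cite{Source}. We set $M=1$.

\begin{proposition}\label{prop}
Let $\gamma_0$ be a bound orbit with $E_0<1$ in the metric \eqref{king}. Suppose either that $K=0$, or that $0<K\le1/25$ and $\gamma_0$ lies in $4r_s\le r\le500r_s$. Then all families through $\gamma_0$ are regular, and Eq.~\eqref{C} holds.
\end{proposition}

\begin{proof}
Put $\varepsilon=r_s^2/r^2$, $\kappa=4\pi r^3\rho=K(1+\varepsilon)^{-3/2}$ and $F=-f'=2(m-\kappa)$. Direct differentiation gives
\begin{equation}
uf''=\frac{2K(1-2\varepsilon)}{(1+\varepsilon)^{5/2}},\quad
u^2f'''=-\frac{2K(1+8\varepsilon-8\varepsilon^2)}{(1+\varepsilon)^{7/2}}.
\end{equation}
Using $\operatorname{arcsinh}4>2$ and $\operatorname{arcsinh}500<7$, we find on the orbit
\begin{equation}\label{bounds}
\begin{gathered}
2\le F\le2m\le\tfrac52,\qquad0\le\kappa\le\tfrac1{25},\\
0\le uf''\le\tfrac2{25},\qquad f'''\le0 .
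\end{gathered}
\end{equation}
Only these bounds are used below. The derivatives of $V=V_L$ are
\begin{align}
V'&=L^2u(2f-Fu)-F,\nonumber\\
V''&=f''(1+L^2u^2)-4L^2uF+2L^2f,\\
V'''&=f'''(1+L^2u^2)-6L^2(F-uf'')\le-11L^2 .\nonumber
\end{align}

\emph{Regularity.} For $\xi>0$, the function $E^2-V_L$ is negative at $u_\pm$. Between these points it has an even number of zeros, counted with multiplicity, and at most three by Rolle's theorem. It thus has at most two. By Eq.~\eqref{c}, the only critical point of $c$ is a nondegenerate maximum.

\emph{Bounds at the bottom of the well.} From now on $L=L_0$. Let $a$ attain its maximum $a_*$ at $u_c$. There $V'=0$, so $2f>Fu$. Since $Fu\ge1.92\,mu=0.96(1-f)$, this gives $f(u_c)>0.32$. With $\chi=mu$ at $u_c$,
\begin{equation}
V(u_c)=\frac{f^2}{f-Fu/2}\ge\frac{(1-2\chi)^2}{1-2.96\chi}\ge\frac{7.68}{2.96^2}>\frac78 .
\end{equation}
Hence $7/8<V<1$, $a<1/8$ and $1-2\delta>5/7$ on the orbit. At $u_c$ we also have
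\begin{gather}
L^2=\frac{F}{u[2-(4m+F)u]}\ge F(4m+F)\ge12,\\
a_*<2mu-fL^2u^2\le\frac{m^2}{fL^2}<\frac5{L^2}.
\end{gather}
In particular $a_*^2L^2<1$.

Put $\Lambda=-a''(u_c)>0$ and $d=u_+-u_c$. Taylor's formula gives
\begin{equation}
0=a(u_+)\ge a_*-\frac{\Lambda d^2}2+\frac{11L^2d^3}6\ge a_*-\frac{2\Lambda^3}{363L^4}.
\end{equation}
Thus $\Lambda^3>181L^4a_*>181L^6a_*^3$, and $\Lambda>5L^2a_*$.

\emph{The side $u\le u_c$.} Here $-a''\ge\Lambda$. The function $2f-Fu$ is decreasing, so it is positive on this side. Hence $a/(u-u_-)\le a'(u_-)\le5/2$, which gives $T\le3L+40/7$ and $T^2<22L^2$. Completing the square, we obtain
\begin{equation}
(1-2\delta)a'^2-Taa'\ge-\frac{T^2a^2}{4(1-2\delta)}>-8L^2a^2 .
\end{equation}
Since $-2aa''>10L^2a^2$, Eq.~\eqref{C} holds.

\emph{The side $u>u_c$.} Here $a'<0$, and Eq.~\eqref{C} is immediate wherever $a''\le0$. If $a''(u)>0$, then $a$ is convex on $[u,u_+]$ and lies above its tangent at $u$. Consequently,
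\begin{equation}
H\equiv a'^2-2aa''=a'(u_+)^2+2\int_u^{u_+}aa'''\,du>\frac{11L^2a^2}{|a'|}.
\end{equation}
The left side of Eq.~\eqref{C} equals $(1-2\delta)H-4\delta aa''$, with $\delta=a/V$. It is positive if $|a'|a''\le\frac{11}4L^2V(1-2\delta)$, and this bound exceeds $1.7L^2$.

Put $y=Fu/f$. From $V'>0$ we get $y<2$, and from $V<1$ we get $L^2uf<2m$. It follows that
\begin{equation}
|a'|<2m(1.04-y),\qquad a''\le L^2(4y-2).
\end{equation}
The product is at most $\frac52(0.54)^2L^2<0.73L^2$, which completes the proof.
\end{proof}

Condition \eqref{C} also holds in two other settings. The difference of its two sides extends continuously to $u_\pm$ and is positive there. The condition therefore persists under $C^2$-small changes of $f$, so it holds for any sufficiently dilute smooth halo near a given Schwarzschild orbit. Moreover, in any Schwarzschild-like metric it holds for orbits close enough to a stable circular orbit with $V''>0$. There $a$ is small, $T$ is bounded and $-a''$ is bounded below, so completing the square again suffices.

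The tables of Ref.~\cite{Source} use $r_s=0.2$ and $E_0=0.96$, so that $E_0^2=0.9216$ and $K<0.031$. Substituting their values of $L_0$ into $V_{L_0}$ gives the following.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\rho_s$&$L_0$&$V(r=5)$&$V(r=10)$\\ \hline
0.0&3.732050&0.934&0.911\\
0.1&3.829283&0.933&0.909\\
0.2&3.928165&0.932&0.907\\
0.3&4.028690&0.932&0.905\\ \hline
\end{tabular}
\end{center}
In addition, $V(r=32)>1-2.5/32>E_0^2$. Since $V'''<0$ on $5\le r\le32$, the function $a$ has exactly two zeros there, both simple. In each row the two families thus meet in a bound orbit, and Proposition~\ref{prop} applies to it.

By Theorem~\ref{two}, any Schwarzschild-like metric with the same completed Tables~I and II has the King mass function \eqref{king} throughout their common sweep. In particular, the tables fix $M$ and, if $\rho_s>0$, both $\rho_s$ and $r_s$. By Theorem~\ref{four}, two further tables remove the assumption $g_{tt}g_{rr}=-1$.

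The sweep can reach inside the ISCO, because a family that ends at the separatrix extends to an unstable circular orbit. For $\rho_s=0$, for example, the common sweep is approximately $4.6<r<16.4$. The Novikov--Thorne flux at radius $r$ depends only on the accretion rate and on the metric between the inner edge of the disk and $r$~\cite{NT}. Suppose that the common sweep contains $r_{\rm ISCO}$. Then all spacetimes covered by Theorem~\ref{four} or \ref{two} have a marginally stable orbit at that radius. Disks ending there have the same efficiency $1-E_{\rm ISCO}$ and, at equal accretion rate, the same emitted flux and temperature throughout the sweep.

\section{Conclusions}\label{S6}

In this work, we studied whether periodic orbits identify the DM halo around a static BH. Reference~\cite{Source} found that a King halo shifts their energies and angular momenta away from the Schwarzschild values. We showed that the same two tables, continued to all labels, determine the density on their common sweep among all smooth Schwarzschild-like halos. The energy table alone does not, even among halos obeying the weak energy condition.

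Furthermore, we removed every assumption on the matter other than smoothness, staticity and spherical symmetry. Four tables through a common orbit then determine both metric functions, and hence the density and both pressures. This number cannot be lowered to three. Periodic orbits can thus, in principle, separate a Schwarzschild-like halo from an Einstein cluster without assuming a profile for either.

These are uniqueness theorems for exact and complete tables, and we have not proved stability under errors or truncation. We also do not know whether Eq.~\eqref{C} can be dropped from Theorem~\ref{two} when the apoapsis is unknown. Finally, our three-table example is not required to obey energy conditions, so such conditions might lower the number of tables needed.

\end{document}
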